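\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\begin{document}

\title{A geometric effect of relativistic quantum particles governed by the strong energy condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The amplitude of a particle with vanishing quantum potential is largest on the boundary of the region it occupies. Shushi obtained this effect in curved space and argued that it is impossible in flat or curved spacetime. We prove that it holds, in its strong form, for a free massive Klein--Gordon particle in every spacetime that obeys the strong energy condition. The theorem extends to external potentials and nonzero quantum forces, and it contains the Riemannian effect as a special case. For a vanishing quantum force, we determine exactly which values of the quantum potential and which lower Ricci bounds guarantee the effect. We further show that a pointwise form of the effect is equivalent to the strong energy condition.
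\end{abstract}

\section{Introduction}

A quantum particle can be described by a wavefunction or, as Madelung showed \cite{Mad}, by a fluid. Writing $\psi=Pe^{iS/\hbar}$, $\rho=P^2$ and $v=\nabla S/m$ turns the Schr\"odinger equation with potential $V$ into
\begin{equation}
\partial_t\rho+\dv(\rho v)=0,\qquad \partial_tv+\nabla_vv=-\frac1m\nabla(V+Q),\qquad Q=-\frac{\hbar^2}{2m}\frac{\Delta P}{P}.\label{mad}
\end{equation}
The fluid moves classically when the quantum force $-\nabla Q$ vanishes, that is, when $Q=C(t)$. Such states have been studied for central potentials \cite{Mak}, in connection with dispersion relations \cite{HA}, and in a recent debate on constructing waves from the classical action \cite{Vat,LS}.

Shushi \cite{Shu} observed that if $Q=0$ on a finite region of a Riemannian manifold, then $P$ is harmonic. Unless it is constant, its maxima therefore lie on the boundary only. In a region of spacetime the same condition reads $\Box P=0$. Since this equation is not elliptic, it was concluded in \cite{Shu} that the effect is lost in the relativistic regime. Maximum principles for hyperbolic equations do exist \cite{Sat,BY}, but they propagate sign conditions on Cauchy data and do not exclude interior maxima in general.

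In the following, we show that the relativistic effect holds nonetheless. The amplitude must also satisfy the two Madelung equations. When gravity is attractive, these make $P$ convex along the four-velocity $u$. Adding this convexity to $\Box P=0$ replaces $g^{\alpha\beta}$ by the positive-definite tensor $g^{\alpha\beta}+2u^\alpha u^\beta$, and the strong maximum principle applies (Theorem \ref{main}). We then find the exact range of the effect (Theorem \ref{sharp}), prove a converse in every spacetime (Theorem \ref{conv}), and examine the effect at a fixed time (Theorem \ref{slice}).

Several ingredients are known. Raychaudhuri's equation for the Madelung flow was studied by Das \cite{Das} and by Rahmani and Golshani \cite{RG}. Convexity of densities along geodesic flows under Ricci bounds is central to optimal transport \cite{CMS}, where McCann \cite{McC} and Mondino and Suhr \cite{MS} used it to characterize the strong energy condition. The closest work in method is that of Braun, Gigli, McCann, Ohanyan and S\"amann \cite{BGMOS}. They apply the strong maximum principle to Busemann functions through the $p$-d'Alembertian, whose principal part has the same form as ours. To our knowledge, the strong maximum principle for the Klein--Gordon amplitude, its exact range and its converse are new.

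\section{Results}

All metrics, potentials and wavefunctions are smooth, and there are $n\ge2$ spatial dimensions. Conditions on the quantum potential or on the flow are imposed only where the wavefunction is nonzero, so nodes are allowed.

A \emph{peak} of $P$ is a local maximum at which $P>0$. It is \emph{nondegenerate} if the Hessian there is negative definite. We say that $P$ shows the \emph{strong effect} if it is constant near each of its peaks. This implies the effect of \cite{Shu}: if $M$ is a connected open region with compact closure, and $P$ is nonconstant and continuous on $\overline M$, then $P$ attains its maximum on $\partial M$ and nowhere else. Indeed, the maximum points in $M$ form an open and closed proper subset of $M$.

The mechanism is easiest to see for a non-relativistic particle on a Riemannian manifold. There it gives a form of the effect that does not need the assumption $C\equiv0$ of \cite{Shu}.

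\begin{proposition}\label{nr}
Let $\psi$ solve the Schr\"odinger equation on $(0,T)\times M$, with $\rho$ continuous on the compact set $[0,T]\times\overline M$. Suppose that $Q=C(t)$, of either sign, and that $\Ric(v,v)+\Delta V/m\ge0$. Then the maximum of $\rho$ is attained on $\partial M$ or at $t\in\{0,T\}$.
\end{proposition}

\begin{proof}
Let $D_t=\partial_t+\nabla_v$ and $\theta=\dv v$, and let $\sigma$ be the trace-free part of the symmetric tensor $\nabla v$. By (\ref{mad}),
\[
D_t\rho=-\theta\rho,\qquad D_t\theta=-\theta^2/n-|\sigma|^2-\Ric(v,v)-\Delta V/m .
\]
Hence $D_t^2\rho^{-1/n}=\frac1n(D_t\theta+\theta^2/n)\rho^{-1/n}\le0$. If the claim fails, the maximum points form a compact subset of $(0,T)\times M$, on which $\rho>0$. Take one with the latest time. Along the trajectory through it, $\rho^{-1/n}$ is concave and has a local minimum, so it is constant. This gives later maximum points, a contradiction.
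\end{proof}

\subsection{The geometric effect in curved spacetime}

From now on $g$ has signature $(-,+,\dots,+)$, $\Box=g^{\alpha\beta}\nabla_\alpha\nabla_\beta$, and $\hbar=c=1$. The \emph{strong energy condition} means that $\Ric(w,w)\ge0$ for every timelike $w$. Consider the Klein--Gordon equation with a real potential,
\begin{equation}
\Box\Psi=(m^2+U)\Psi .\label{kg}
\end{equation}
Write $\Psi=Pe^{iS}$ locally, and set $q=\Box P/P$. The quantum potential of \cite{Shu} is $-q/2m_0$ for a constant $m_0>0$. The Madelung equations are
\begin{equation}
g(\nabla S,\nabla S)=-\mu^2,\qquad \dv(P^2\nabla S)=0,\qquad\text{where }\mu^2=m^2+U-q .\label{rmad}
\end{equation}
We call $\Psi$ \emph{free} if $U=0$ and $m>0$, and \emph{timelike} if $\mu^2>0$. A free solution with $q=0$ is automatically timelike.

For a timelike solution, let $u=\nabla S/\mu$ and $\nu=\log\mu$, and let a dot denote differentiation along $u$. Let $\theta=\dv u$ be the expansion and $\sigma$ the shear of $u$. The shear is a tensor on the spacelike space $u^\perp$, so $|\sigma|^2=\sigma_{\alpha\beta}\sigma^{\alpha\beta}\ge0$. Define
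\[
\mathcal R=\Ric(u,u)+\Box\nu-\Big(1-\frac1n\Big)\dot\nu^2,\qquad Df=\ddot f+\Big(1-\frac2n\Big)\dot\nu\dot f .
\]
For a free particle with vanishing quantum force, $\nu$ is locally constant, so $\mathcal R=\Ric(u,u)$ and $Df=\ddot f$.

\begin{lemma}\label{key}
Every timelike solution satisfies
\begin{equation}
DP=\frac12\big(\mathcal R+|\sigma|^2\big)P+\Big(1+\frac2n\Big)\frac{\dot P^2}{P}.\label{id}
\end{equation}
\end{lemma}

\begin{proof}
Since $\mu u$ is a gradient, $\nabla_{\mu u}(\mu u)=\frac12\nabla(-\mu^2)$. Therefore
\[
\nabla_uu=-\nabla\nu-\dot\nu u,\qquad \dv(\nabla_uu)=-\Box\nu-\ddot\nu-\theta\dot\nu .
\]
The flow is orthogonal to the level sets of $S$, so it has no vorticity. Raychaudhuri's equation \cite[Section 4.1]{HE} then reads
\[
\dot\theta=-\theta^2/n-|\sigma|^2-\Ric(u,u)+\dv(\nabla_uu).
\]
With $\phi=\log P$, the continuity equation is $\theta=-\dot\nu-2\dot\phi$. Differentiating it along $u$, and then eliminating $\theta$, gives
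\begin{align*}
2\ddot\phi&=\theta^2/n+|\sigma|^2+\Ric(u,u)+\Box\nu+\theta\dot\nu\\
&=\mathcal R+|\sigma|^2+\frac4n\dot\phi^2-2\Big(1-\frac2n\Big)\dot\nu\dot\phi .
\end{align*}
Now use $\dot P=\dot\phi P$ and $\ddot P=(\ddot\phi+\dot\phi^2)P$.
\end{proof}

\begin{theorem}\label{main}
Let $\Psi$ be a timelike solution of (\ref{kg}) on an open region $M$ of spacetime.
\begin{enumerate}
\item[(a)] If $q\ge0$ and $\mathcal R\ge0$, then $P$ shows the strong effect. In particular, under the strong energy condition, every free particle with vanishing quantum potential shows the strong effect.
\item[(b)] With no assumption on $q$, $U$ or the curvature, at every peak of $P$ we have
\begin{equation}
\mathcal R+|\sigma|^2\le\min(0,-2q).\label{peak}
\end{equation}
\item[(c)] Suppose that $\mathcal R\ge0$, with $q$ of either sign. If $\overline M$ is compact, $P$ is continuous on $\overline M$, and the spacetime has a time function, then the maximum of $P$ is attained on $\partial M$.
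\end{enumerate}
\end{theorem}

\begin{proof}
(a) The operator $L=\Box+2D$ has no zeroth-order term. Its principal coefficients are $g^{\alpha\beta}+2u^\alpha u^\beta$, which is the identity matrix in an orthonormal frame $u,e_1,\dots,e_n$. On a small coordinate ball around a peak, $L$ is therefore uniformly elliptic with bounded coefficients. By (\ref{id}),
\[
LP\ge(q+\mathcal R)P\ge0 .
\]
Hopf's strong maximum principle \cite[Theorem 3.5]{GT} states that a subsolution of such an operator that attains its maximum inside the ball is constant.

(b) At a peak, $dP=0$ and the Hessian $\nabla^2P$ is negative semidefinite. Hence
\begin{align*}
0&\ge\nabla^2P(u,u)=DP=\tfrac12(\mathcal R+|\sigma|^2)P,\\
0&\ge\sum_{i=1}^n\nabla^2P(e_i,e_i)=\Box P+\nabla^2P(u,u)=\big(q+\tfrac12(\mathcal R+|\sigma|^2)\big)P .
\end{align*}

(c) If the claim fails, the maximum points form a compact subset of $M$, on which $P>0$. Take one at which the time function is largest. Since $DP\ge0$, the quantity $\mu^{1-2/n}\dot P$ is nondecreasing along the flow line through this point, and it vanishes at the point. Thus $P$ does not decrease in either direction along the line. The line is timelike, so it contains later maximum points, a contradiction.
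\end{proof}

Part (a) also covers the effective masses of \cite{Shu}, for which $q=m_{\rm eff}^2$, whenever $m_{\rm eff}<m$. Part (b) applies to states that are not classical at all. For example, if the quantum force of a free timelike solution vanishes at a peak, then (\ref{peak}) forces $\Box q\ge2\mu^2\Ric(u,u)$ there.

The following family illustrates the effect. Let $\gamma$ be a Riemannian metric, let $f>0$ satisfy $\Delta_\gamma f=-\lambda f$, and put
\begin{equation}
g=-dt^2+a(t)^2\gamma,\qquad F=a^{n/2},\qquad \Psi=\frac{f}{F}\,e^{-i\mu t},\label{rw}
\end{equation}
with $\mu>0$ constant. The continuity equation holds because $a^nP^2$ does not depend on $t$. From $\Box=-\partial_t^2-2(F'/F)\partial_t+a^{-2}\Delta_\gamma$ we get
\begin{equation}
q=F''/F-\lambda/a^2 .\label{rwq}
\end{equation}
So $\Psi$ is a free solution whenever (\ref{rwq}) equals $m^2-\mu^2$.

For $a=1$ and $\lambda=0$ we have $q=\mathcal R=0$, whatever the curvature of $\gamma$. Theorem \ref{main}(a) then gives the Riemannian effect of \cite{Shu}. For $n=3$, flat $\gamma$ and $a=t^{2/3}$, we get the Einstein--de Sitter universe. There every positive harmonic $f$ gives an exact state $t^{-1}fe^{-imt}$ that has $q=0$ and shows the effect.

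Some hypothesis on $U$ is necessary. In flat spacetime, $P=1-nt^2-|x|^2$ solves $\Box P=0$ and has a nondegenerate peak. Near the origin, one can solve the linear wave equation $\dv(P^2\nabla S)=0$ with $\nabla S$ timelike, and then define $U$ by (\ref{rmad}). The negative conclusion of \cite{Shu} thus stands if $U$ is unrestricted. The mass is necessary too. For $m=U=0$, the wave $b(t-x_1)e^{i(x_1-t)}$ has $q=0$ for every profile $b>0$, including one with a strict maximum.

\subsection{The exact range of the effect}

For a free particle, the quantum force vanishes when $q$ is any constant. The next result settles every combination of this constant with a lower Ricci bound, for timelike flows.

\begin{theorem}\label{sharp}
Fix $m>0$ and real constants $K$ and $q<m^2$. The following are equivalent.
\begin{enumerate}
\item[(i)] In every spacetime with $\Ric(w,w)\ge K$ for all unit timelike $w$, every free solution with $\Box P=qP$ shows the strong effect.
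\item[(ii)] Either $K>\min(0,-2q)$, or $K=q=0$.
\end{enumerate}
If $K<\min(0,-2q)$, there is a counterexample to (i) with a nondegenerate peak.
\end{theorem}

\begin{proof}
Here $\mathcal R=\Ric(u,u)\ge K$. If $K>\min(0,-2q)$, then (\ref{peak}) excludes all peaks. If $K=q=0$, Theorem \ref{main}(a) applies.

Suppose that (ii) fails. Then $\beta=-K/2$ and $\lambda=\beta-q$ are nonnegative and not both zero. In (\ref{rw}), take $\mu^2=m^2-q$ and let
\[
F''=(q+\lambda F^{-4/n})F,\qquad F(0)=1,\quad F'(0)=0 .
\]
Then $F=1+\beta t^2/2+O(t^4)$, and $F\equiv1$ if $\beta=0$. In both cases $a\ge1$ for small $t$.

Let $\gamma$ be the metric of a small cap of a sphere of curvature $k>2\beta/n$. Let $f$ be the regular radial solution of $\Delta_\gamma f=-\lambda f$ that equals $1$ at the center. Then $f=1-\lambda r^2/(2n)+O(r^4)$, and $f\equiv1$ if $\lambda=0$.

By (\ref{rwq}), $\Psi$ is free and $\Box P=qP$. The amplitude $f/F$ has a peak at $t=r=0$ and is not constant near it. The peak is nondegenerate if $\beta,\lambda>0$, that is, if $K<\min(0,-2q)$.

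It remains to check the curvature. For a unit vector $e\perp u=\partial_t$, we have $\Ric(u,e)=0$ and
\begin{align*}
\Ric(u,u)&=-n\frac{a''}{a}=-2\Big(q+\frac{\lambda}{a^2}\Big)+\frac{n(n-2)}2\Big(\frac{a'}{a}\Big)^2\ge-2\beta=K,\\
\Ric(u,u)+\Ric(e,e)&=(n-1)\Big(\frac{k+a'^2}{a^2}-\frac{a''}{a}\Big).
\end{align*}
The last expression equals $(n-1)(k-2\beta/n)>0$ at $t=0$. We restrict $t$ to an interval on which it stays positive. Every unit timelike vector has the form $w=\pm(u\cosh\zeta+e\sinh\zeta)$, and so
\[
\Ric(w,w)=\Ric(u,u)+\sinh^2\!\zeta\,\big(\Ric(u,u)+\Ric(e,e)\big)\ge K.\qedhere
\]
\end{proof}

A vanishing quantum potential under the strong energy condition is therefore the only point of the threshold $K=\min(0,-2q)$ at which the strong effect survives.

\subsection{Recovering the strong energy condition}

The counterexamples above use special metrics. In a given spacetime, imposing $q\equiv0$ on a free particle gives three equations for the two unknowns $P$ and $S$, so solutions need not exist. However, (\ref{peak}) involves only two derivatives of $q$ at one point. We call a free solution \emph{classical at $p$} if $\Psi(p)\ne0$ and $q$ vanishes at $p$ together with its first and second derivatives.

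\begin{theorem}\label{conv}
Fix $m>0$, a point $p$ of any spacetime, and a unit timelike vector $e_0$ at $p$. Then $\Ric(e_0,e_0)<0$ if and only if some free solution near $p$ is classical at $p$, has $u(p)=e_0$, and has a nondegenerate peak at $p$.

Consequently, the strong energy condition holds if and only if no local free solution has a nondegenerate peak at a point where it is classical.
\end{theorem}

\begin{proof}
If such a solution exists, then $\mathcal R(p)=\Ric(e_0,e_0)$. By (\ref{id}), at $p$ we have $\frac12(\mathcal R+|\sigma|^2)P=\nabla^2P(u,u)<0$, so $\Ric(e_0,e_0)<0$.

Conversely, suppose that $\Ric(e_0,e_0)<0$. Use normal coordinates $(t,y)$ at $p$ with $\partial_t=e_0$ there. Write $O_k$ for smooth terms of size $O(|(t,y)|^k)$, and let $\Delta$ be the Euclidean Laplacian in $y$. Then
\[
\Box=-\partial_t^2+\Delta+O_2\,\partial^2+O_1\,\partial .
\]
We will use the fact that $\Delta$ maps the homogeneous polynomials of degree $k$ onto those of degree $k-2$.

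\emph{Step 1: an approximate solution.} Since $n\ge2$, we can choose a nonzero trace-free symmetric matrix $B$ so small that
\[
\kappa=-\tfrac12\big(\Ric(e_0,e_0)+|B|^2\big)>0 .
\]
Take polynomials $s(y)=\frac12y\cdot By+O_3$ and $f(y)=-\frac{\kappa}{2n}|y|^2+O_3$, whose higher terms will be chosen below. By the method of characteristics, solve near $p$
\begin{align*}
&g(\nabla W,\nabla W)=-1,&&W(0,y)=s(y),\quad\partial_tW(p)=-1,\\
&2g(\nabla W,\nabla\phi)+\Box W=0,&&\phi(0,y)=f(y).
\end{align*}
Then $\Psi_0=e^{\phi+imW}$ satisfies
\begin{equation}
(\Box-m^2)\Psi_0=E\Psi_0,\qquad E=\Box\phi+g(\nabla\phi,\nabla\phi).\label{err}
\end{equation}
Differentiating the equation for $W$ gives $\nabla^2W(\partial_t,\cdot)=0$ at $p$. Hence
\[
\nabla W=\partial_t+A+O_2,\qquad A=(By)\cdot\partial_y .
\]
In particular $\Box W(p)=\operatorname{tr}B=0$, so $d\phi(p)=0$. Lemma \ref{key} applies to $\Psi_0$, with $U=E$, $\mu=m$ and $\sigma(p)=B$. It gives $\partial_t^2\phi(p)=-\kappa$. Thus $E(p)=\kappa-\kappa=0$.

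\emph{Step 2: varying the data.} Let $h(y)$ be a homogeneous polynomial of degree $k\ge3$, and let $\delta$ denote the exact change caused by adding $h$ to $f$ or to $s$. We use the following fact, obtained by integrating along a vector field $Y=\partial_t+O_1$: if $Yz=O_{j-1}$ and $z(0,y)=O_j$, then $z=O_j$.

Adding $h$ to $f$ leaves $W$ unchanged and gives
\begin{equation}
\delta\phi=h+O_{k+1},\qquad\delta E=\Delta h+O_{k-1}.\label{vf}
\end{equation}

Now add $h$ to $s$ instead. The function $\delta W$ is annihilated by the vector field $\nabla W+\frac12\nabla\delta W=\partial_t+A+O_2$. Therefore
\[
\delta W=h-tAh+O_{k+2},\qquad \Box\,\delta W=\Delta h-t\Delta Ah+O_k .
\]
Subtract the two equations for $\phi$. Since $g(\nabla\delta W,\nabla\phi)=O_k$, we get
\[
2(\partial_t+A+O_2)\,\delta\phi=-\Delta h+t\Delta Ah+O_k,\qquad\delta\phi(0,y)=0 .
\]
It follows that
\begin{equation}
\delta\phi=-\frac t2\Delta h+\frac{t^2}4(A\Delta h+\Delta Ah)+O_{k+1}.\label{vs}
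\end{equation}
For $k\ge4$ we have $\delta\phi=O_3$, and so $\delta E=(-\partial_t^2+\Delta)\delta\phi+O_3$. Put $\Delta_B=B^{ij}\partial_i\partial_j$, so that $\Delta A=A\Delta+2\Delta_B$. Then (\ref{vs}) gives
\begin{align}
k=4:\quad&\delta E=-\tfrac12t\,\Delta^2h+\tfrac32t^2\Delta_B\Delta h+(\text{a quadratic form in }y)+O_3,\label{v4}\\
k=5:\quad&\delta E=-\tfrac12t\,\Delta^2h+O_3.\label{v5}
\end{align}

\emph{Step 3: choosing the data.} By (\ref{vs}) with $k=3$, a cubic term in $s$ removes the terms $ty_i$ from the Taylor series of $\phi$. Then
\begin{equation}
\phi=-\frac\kappa2t^2-\frac\kappa{2n}|y|^2+O_3 .\label{phi}
\end{equation}
We next remove the linear and quadratic terms of $E$, in the following order.
\begin{enumerate}
\item A cubic term in $f$ removes the terms $y_i$, by (\ref{vf}).
\item A quartic term in $s$ removes the terms $t$ and $t^2$, by (\ref{v4}). Indeed, if $\Delta h=c_1|y|^2+c_2\,y\cdot By$, then $\Delta^2h=2nc_1$ and $\Delta_B\Delta h=2|B|^2c_2$, and these can be prescribed independently.
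\item A quintic term in $s$ removes the terms $ty_i$, by (\ref{v5}).
\item A quartic term in $f$ removes the terms $y_iy_j$, by (\ref{vf}).
\end{enumerate}
Each change preserves (\ref{phi}), the value $E(p)=0$, and the coefficients already removed. We end with $E=O_3$.

\emph{Step 4: the exact solution.} The Cauchy problem for $\Box-m^2$, with smooth data on a spacelike hypersurface, has a smooth local solution \cite[Chapter 3]{BGP}. Let $\Psi$ be the free solution with the same Cauchy data as $\Psi_0$ on $t=0$. The difference $\Psi-\Psi_0$ has zero Cauchy data, and $(\Box-m^2)(\Psi-\Psi_0)=O_3$ by (\ref{err}).

If the lowest nonzero Taylor term of the difference had degree at most $4$, it would solve the flat wave equation with zero Cauchy data, and so it would vanish. Hence $\Psi-\Psi_0=O_5$. It follows that $|\Psi|=e^\phi+O_5$, that $q=E+O_3=O_3$, and that $u(p)=e_0$. By (\ref{phi}), $p$ is a nondegenerate peak.
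\end{proof}

\subsection{The effect at a fixed time}

Like the relativistic discussion in \cite{Shu}, Theorem \ref{main} concerns a region of spacetime, whose boundary includes its past and future parts. We now ask whether the effect also holds within a single spatial slice.

\begin{theorem}\label{slice}
Consider free solutions with $q=0$ and $\Ric(u,u)\ge0$.
\begin{enumerate}
\item[(a)] If $P$ is invariant under the flow of a vector field transverse to a hypersurface $\Sigma$, then $P|_\Sigma$ shows the strong effect.
\item[(b)] If $n=2$, the restriction of $P$ to each wavefront $S=\mathrm{const}$ shows the strong effect.
\item[(c)] For every $n\ge3$, statement (b) fails in flat spacetime. For $n=3$, the effect can also fail on a flat spacelike hyperplane.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By invariance, a peak of $P|_\Sigma$ is a peak of $P$, so Theorem \ref{main}(a) applies.

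(b) The function $\tau=-S/m$ has unit timelike gradient, so locally $g=-d\tau^2+\gamma_\tau$. Then $\Box P=-\ddot P-\theta\dot P+\Delta_{\gamma_\tau}P$, with $\theta=-2\dot P/P$. By (\ref{id}),
\[
\Delta_{\gamma_\tau}P=\frac12\big(\Ric(u,u)+|\sigma|^2\big)P-\Big(1-\frac2n\Big)\frac{\dot P^2}P .
\]
For $n=2$ the right side is nonnegative, and Hopf's principle applies.

(c) In (\ref{rw}), take $a=t$, $\mu=m$, and $\gamma$ of curvature $-1$. This is the interior of a light cone in flat spacetime. By (\ref{rwq}), $q=0$ when $\lambda=n(n-2)/4$. For $n\ge3$ this is positive, so the radial eigenfunction $f$ has a nondegenerate peak at its center.

For the last claim, let $r=|x|$ in flat $(3+1)$-dimensional spacetime, and put
\[
\xi=4+t-(r-\tfrac65),\qquad\eta=1+t+(r-\tfrac65),\qquad\chi=4\xi^{-1/2}-\eta^{-1/2}.
\]
Near $t=0$, $r=\frac65$, we have $\chi>0$, and we define $\Psi=r^{-1}\chi\,e^{-im\sqrt{\xi\eta}}$. On radial functions, $\Box(G/r)=-4G_{\xi\eta}/r$. Since $\chi_{\xi\eta}=0$ and $\xi\chi_\xi+\eta\chi_\eta=-\chi/2$, we get $\Box P=0$ and $\Box\Psi=m^2\Psi$. Put $z=x_1-\frac65$. On the spacelike hyperplane $t=z/3$, expanding at $z=x_2=x_3=0$ gives
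\[
P=\frac56\Big(1-\frac{31}{48}z^2-\frac5{144}(x_2^2+x_3^2)\Big)+O_3 ,
\]
which is a nondegenerate peak of the restriction.
\end{proof}

The vector field in (a) need not be timelike. So (a) also applies to stationary amplitudes inside an ergoregion, where the reduced wave equation is not elliptic.

\section{Discussion}

The Lorentzian signature does not by itself destroy the geometric effect. For a free massive particle with vanishing quantum potential, the Madelung equations supply the missing ellipticity whenever the Ricci curvature along the flow is nonnegative. This covers flat spacetime, all Ricci-flat spacetimes, and the static states that reproduce the Riemannian effect. Conversely, wherever the strong energy condition fails, a free wave can have a nondegenerate peak at a point where it is classical. In three spatial dimensions the effect belongs to regions of spacetime, since Theorem \ref{slice}(c) shows that an observer may see an interior maximum at one instant.

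We have not determined which spacetimes admit free states with $q\equiv0$ on an open set, and Theorem \ref{conv} gives classicality only at a point. It would also be natural to treat charged particles, for which the electromagnetic field adds vorticity and force terms to (\ref{id}).

\begin{thebibliography}{99}
\bibitem{Mad} E. Madelung, Quantentheorie in hydrodynamischer Form, Z. Phys. 40 (1927), 322--326.
\bibitem{Mak} A. J. Makowski, Exact classical limit of quantum mechanics: Central potentials and specific states, Phys. Rev. A 65 (2002), 032103.
\bibitem{HA} S. A. Hojman and F. A. Asenjo, Classical and quantum dispersion relations, arXiv:2003.13559.
\bibitem{Vat} G. Vattay, Comment on `On computing quantum waves exactly from classical action', arXiv:2605.02621.
\bibitem{LS} W. Lohmiller and J.-J. Slotine, Interpreting Bohm-like quantum potentials in ``Computing quantum waves exactly from classical action'', arXiv:2605.20443.
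\bibitem{Shu} T. Shushi, A geometric effect of quantum particles originated from the classicality of their flow velocity, arXiv:2402.11624.
\bibitem{Sat} D. Sather, A maximum property of Cauchy's problem in $n$-dimensional space-time, Arch. Rational Mech. Anal. 18 (1965), 27--38.
\bibitem{BY} A. Balogh and K. Yagdjian, The maximum principle and sign changing solutions of the hyperbolic equation with the Higgs potential, arXiv:1712.02631.
\bibitem{Das} S. Das, Quantum Raychaudhuri equation, Phys. Rev. D 89 (2014), 084068.
\bibitem{RG} F. Rahmani and M. Golshani, Some clarifications about the Bohmian geodesic deviation equation and Raychaudhuri's equation, arXiv:1706.08010.
\bibitem{CMS} D. Cordero-Erausquin, R. J. McCann and M. Schmuckenschl\"ager, A Riemannian interpolation inequality \`a la Borell, Brascamp and Lieb, Invent. Math. 146 (2001), 219--257.
\bibitem{McC} R. J. McCann, Displacement convexity of Boltzmann's entropy characterizes the strong energy condition from general relativity, Camb. J. Math. 8 (2020), 609--681.
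\bibitem{MS} A. Mondino and S. Suhr, An optimal transport formulation of the Einstein equations of general relativity, J. Eur. Math. Soc. 25 (2023), 933--994.
\bibitem{BGMOS} M. Braun, N. Gigli, R. J. McCann, A. Ohanyan and C. S\"amann, An elliptic proof of the splitting theorems from Lorentzian geometry, arXiv:2410.12632.
\bibitem{HE} S. W. Hawking and G. F. R. Ellis, \emph{The Large Scale Structure of Space-Time}, Cambridge University Press, 1973.
\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.
\bibitem{BGP} C. B\"ar, N. Ginoux and F. Pf\"affle, \emph{Wave Equations on Lorentzian Manifolds and Quantization}, European Mathematical Society, 2007.
\end{thebibliography}

\end{document}
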